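\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ja}{\mathsf a}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\fin}{f^{\mathrm{in}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

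\title[Stability thresholds for active suspensions]{Optimal stability thresholds for active suspensions with weak rotational diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability threshold of the isotropic state in the three dimensional Saintillan--Shelley model of swimming rods, with rotational diffusion $0<\nu\ll1$ and no translational diffusion, throughout the linearly stable range. Sobolev perturbations of size $\ll\nu^{1/3}$ give global solutions that undergo Landau damping and enhanced dissipation. For perturbations that are only square integrable in the orientation, global stability and enhanced dissipation hold at size $\ll\nu^{1/2}$. The best earlier result required size $\ll\nu^{3/2}$. In both classes the solution is a Lipschitz function of the data in $L^2$, uniformly in time and in $\nu$, and we prove that the exponents $1/3$ and $1/2$ are optimal for this property.

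The exponent $1/3$ is that of weakly collisional plasmas, although transport on the sphere has critical points, which lower the rate of enhanced dissipation to $\nu^{1/2}$. Following an idea of Chen, Jia, Wei and Zhang for the Kolmogorov flow, we show that the slowly dissipated part of the solution is depleted in every dangerous interaction. We combine this with coercive commutator estimates on the sphere and a corrector of finite memory for the echoes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A dilute suspension of swimming bacteria can remain disordered, or it can organize itself into large scale flows. The standard kinetic description of this transition is due to Saintillan and Shelley \cite{SS}. The density $\Psi(t,x,p)$ of swimmers with position $x\in\T^3=(\R/2\pi\Z)^3$ and orientation $p\in\Sp$ is coupled to a Stokes flow $u$ of mean zero:
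\begin{equation}\label{eq:SS}
\left\{\begin{aligned}
&\pa_t\Psi+(p+u)\cdot\na_x\Psi+\na_p\cdot\big(P_{p^\perp}[(\gamma E(u)+W(u))p]\,\Psi\big)=\nu\Delta_p\Psi,\\
&-\Delta_xu+\na_xq=\iota\,\na_x\cdot\int_{\Sp}\Psi\,p\otimes p\,dp,\qquad \na_x\cdot u=0.
\end{aligned}\right.
\end{equation}
Here $E(u)$ and $W(u)$ are the symmetric and antisymmetric parts of $\na_xu$, and $P_{p^\perp}$ is the projection orthogonal to $p$. The parameter $\gamma$ describes the shape of the swimmers and $\iota$ the stress they exert. We fix both, with $\gamma\iota\ne0$, and study the isotropic state $\Psi=1/4\pi$ as $\nu\to0$.

Write $\Psi=1/4\pi+f$. A subscript $k\in\Z^3$ denotes a Fourier coefficient in $x$, and $f_{\ne}=f-f_0$. For $k\neq0$ put $\hat k=k/|k|$ and
\[
\varphi_k(p)=(\hat k\cdot p)P_{k^\perp}p,\qquad \sigma[f]_k=\int_{\Sp}\varphi_kf_k\,dp,\qquad \sigma[f]_0=0 .
\]
By a \emph{field} we mean a vector function $\tau(t,x)$ with $\tau_0=0$ and $k\cdot\tau_k=0$. For a field we define
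\[
u[\tau]_k=\ii\iota|k|^{-1}\tau_k,\qquad F[\tau]=P_{p^\perp}\big(\gamma E(u[\tau])+W(u[\tau])\big)p,\qquad (B\tau)_k=\beta\varphi_k\cdot\tau_k,
\]
where $\beta=3\gamma\iota/4\pi$. Then $u=u[\sigma[f]]$, and \eqref{eq:SS} becomes
\begin{equation}\label{eq:f}
\cL f+\cN(\sigma[f],f)=0,\qquad f|_{t=0}=\fin,
\end{equation}
\[
\cL g=\pa_tg+p\cdot\na_xg-\nu\Delta_pg+B\sigma[g],\qquad \cN(\tau,g)=u[\tau]\cdot\na_xg+\na_p\cdot(F[\tau]g).
\]
We assume the Penrose condition
\begin{equation}\label{eq:P}
|k|+\beta\int_0^\infty\e^{-zt}K_0(t)\,dt\ne0\quad(k\ne0,\ \re z\ge0),\qquad K_0(t)=\pi\int_{-1}^1\e^{-\ii t\mu}\mu^2(1-\mu^2)\,d\mu .
\end{equation}
This is the sharp condition for linear stability. It is equivalent to $\gamma\iota>-\Gamma_c$ with an explicit $\Gamma_c\approx1.79$, see \cite{CDG1,CDG2}. So it covers all pullers, and all pushers below the onset of instability.

\subsection{Statement of our main results}
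Let $\|\cdot\|_r$ be the norm of $H^r_xL^2_p$, and $\la t\ra=(1+t^2)^{1/2}$. Coti Zelati, Dietert and G\'erard-Varet \cite{CDG2} proved nonlinear stability for $\|\fin\|_s\ll\nu^{3/2}$, and posed the determination of the optimal threshold as an open problem. Our first theorem treats smooth perturbations.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:P}. Let $s>5/2$, and let $N\ge s+10$ be an integer. There exist $\delta,\nu_0,c,C>0$ such that, if $0<\nu\le\nu_0$ and
\[
\eps:=\|\fin\|_{H^N(\T^3\times\Sp)}\le\delta\nu^{1/3},
\]
then the solution of \eqref{eq:f} is global and satisfies, for all $t\geq0$,
\begin{align}
&\|f(t)\|_s^2+\int_0^\infty\big(\nu\|\na_pf\|_s^2+\|\na_xu\|_{H^s}^2\big)dt'\le C\eps^2,\label{eq:t1}\\
&\|f_{\ne}(t)\|_{s-1}\le C\eps\big(\la\nu t^3\ra^{-1/2}+\nu^{1/6}\big)\e^{-c\nu^{1/2}t},\label{eq:t2}\\
&\|u(t)\|_{H^s}\le C\eps\big(\la t\ra^{-2}+\nu^{1/6}\big)\e^{-c\nu^{1/2}t}.\label{eq:t3}
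\end{align}
Any two such solutions obey the uniform stability estimate
\begin{equation}\label{eq:US}
\sup_{t\ge0}\|\tilde f(t)-f(t)\|_0\le C\|\tilde f^{\mathrm{in}}-\fin\|_0 .
\end{equation}
\end{theorem}

The second theorem concerns the class used in \cite{CDG2}, with no regularity in $p$.

\begin{theorem}\label{thm:rough}
Assume \eqref{eq:P} and let $s>5/2$. There exist $\delta,\nu_0,c,C>0$ such that, if $0<\nu\le\nu_0$ and $\eps:=\|\fin\|_s\le\delta\nu^{1/2}$, then the solution is global, satisfies \eqref{eq:t1}, and
\begin{equation}\label{eq:t4}
\|f_{\ne}(t)\|_r\le C\e^{-c\nu^{1/2}t}\|\fin_{\ne}\|_r,\qquad 0\le r\le s-1 .
\end{equation}
Any two such solutions obey \eqref{eq:US}.
\end{theorem}

Neither exponent can be lowered.

\begin{theorem}\label{thm:sharp}
Let $s,N$ be as above. For each $A\ge1$ there is $L>0$ such that the following holds for all sufficiently small $\nu$.
\begin{itemize}
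\item[(a)] There are smooth data $\fin,\tilde f^{\mathrm{in}}$ of norm at most $L\nu^{1/3}$ in $H^N(\T^3\times\Sp)$, and a time $t\le\nu^{-1/3}$, such that both solutions exist on $[0,t]$ and
\[
\|\tilde f(t)-f(t)\|_0>A\|\tilde f^{\mathrm{in}}-\fin\|_0 .
\]
\item[(b)] The same inequality holds at some $t\le1$ for two smooth data of norm at most $L\nu^{1/2}$ in $H^s_xL^2_p$. In addition, $\|\tilde f_{\ne}(t)\|_0>A\|\tilde f^{\mathrm{in}}_{\ne}\|_0$.
\end{itemize}
\end{theorem}

Some comments on these statements are in order.
\begin{itemize}
\item[1.] The result of \cite{CDG2} assumes $\eps=\|\fin\|_s\ll\nu^{3/2}$ with an integer $s>7/2$, and gives $\|f(t)\|_s\les\nu^{-1/2}\eps$. Theorem \ref{thm:rough} enlarges this ball by a factor $\nu^{-1}$ and removes the loss in the conclusion.
\item[2.] By \eqref{eq:t2}, most of a smooth perturbation has become independent of $x$ once $t\gg\nu^{-1/3}$. This is long before the exponential factor takes effect.
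\item[3.] Optimality is meant in the sense of \eqref{eq:US}, and for rough data also in the sense of \eqref{eq:t4}. We do not claim that larger perturbations fail to relax eventually, or that \eqref{eq:t1} alone fails for them.
\end{itemize}

\subsection{Background and related work}

\subsubsection{Active suspensions}
The spectral problem at the isotropic state was studied in \cite{SS,HS}. Albritton and Ohm \cite{AO} proved linear Landau damping for $\nu=0$. They also obtained nonlinear results in the presence of translational diffusion, with a smallness condition that depends on it. Coti Zelati, Dietert and G\'erard-Varet \cite{CDG1} found the optimal linear decay $t^{-2}$ of the velocity, and proved linear mixing and enhanced dissipation for small $\nu$ under \eqref{eq:P}. Their nonlinear theorem \cite{CDG2} is the closest earlier work. It uses hypocoercivity and vector fields localized on the sphere. As they explain, the poor commutation of those vector fields with the equation is the source of the exponent $3/2$.

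\subsubsection{Threshold problems}
The exponent $1/3$ was obtained by Bedrossian \cite{Bed} for a Vlasov--Fokker--Planck equation, by Chaturvedi, Luk and Nguyen \cite{CLN} for the Vlasov--Poisson--Landau system, and by Masmoudi and Zhao \cite{MZ} for the Couette flow. Zhao and Zi \cite{ZZ} recently proved its optimality for the Vlasov--Poisson--Landau system, in the sense of norm inflation. For the Couette flow at low regularity, the optimality of $1/2$ is due to Li, Masmoudi and Zhao \cite{LMZ}. In these problems the transport has no critical point and the dissipation time is $\nu^{-1/3}$.

Chen, Jia, Wei and Zhang \cite{CJWZ} discovered that $1/3$ survives for the Kolmogorov flow, where the dissipation time is $\nu^{-1/2}$. The reason is that the vorticity is depleted exactly where dissipation is slow. We take from their paper this principle, the form of the approximate solution, the division of time at $\nu^{-1/6}$ and $\nu^{-4/9}$, and the use of Plancherel's theorem in the reaction term. The underlying quasilinear approximation goes back to work of Wei and Zhang on the Couette flow, described in \cite[\S1.3]{CJWZ}.

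\subsection{Main ideas and outline of the proof}

\subsubsection{Depletion at the poles}
Let $k_\perp=P_{p^\perp}k=\na_p(k\cdot p)$. The $k$-th mode of a smooth perturbation behaves like
\[
\e^{-\ii tk\cdot p-\nu t^3|k_\perp|^2/3}a_k(p).
\]
After the time $\nu^{-1/3}$ it survives only near the poles $p=\pm\hat k$, where it keeps its full amplitude. In contrast with \cite{CJWZ}, the solution itself is not depleted there. What vanishes at the poles is its coupling to the rest of the system. The stress is computed with the weight $\varphi_k$, and $|\varphi_k|\le|k_\perp|$. The growing part of $\na_pf_k$ also carries the factor $k_\perp$, so that for $|k|\sim1$
\[
t|k_\perp|\e^{-\nu t^3|k_\perp|^2/3}\les t\la\nu t^3\ra^{-1/2}\les\nu^{-1/3}.
\]
This is the bound one would have without critical points.

\subsubsection{Space-time estimates}
We estimate $\sigma[f]$ in $L^2_t$ through positive commutators. In a basis of spherical harmonics, multiplication by $\hat k\cdot p$ is a Jacobi matrix. Coercivity then reduces to inequalities between explicit sequences, as it does in \cite{CJWZ}. The commutator gains a factor $|k|$, which pays for the derivative in $u\cdot\na_xf$. Related ideas appear in the averaging lemmas of \cite{PS,JLT}. No vector field has to be commuted with the equation over long times.

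\subsubsection{The reaction term}
Echoes come from the action of $F[\sigma]$ on the gradient of the approximate solution. We remove this term with a corrector that remembers the field only over a window of length $\Lambda(t)$. The window is too short for the corrector to produce an echo, and long enough for the error from the truncation to be integrable in time. A suitable choice of $\Lambda$ avoids any logarithmic loss.

\subsubsection{Organization of the paper}
Section \ref{sec:main} reduces Theorems \ref{thm:main} and \ref{thm:rough} to five propositions. The linear estimates are in Section \ref{sec:lin}, and the approximate solution is studied in Section \ref{sec:app}. Section \ref{sec:en} treats short and large times, and Section \ref{sec:re} the reaction term. Theorem \ref{thm:sharp} is proved in Section \ref{sec:opt}.

\section{Main propositions and proof of Theorems \ref{thm:main} and \ref{thm:rough}}\label{sec:main}

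Throughout, $\nu$ is small, constants may depend on $\gamma,\iota,s,N$, and
\[
\kappa=\nu^{1/3},\qquad T_0=\nu^{-1/6},\qquad T_1=\nu^{-4/9},\qquad \rho(t)=\la\kappa t\ra .
\]
We write $\|\cdot\|$ for the norm of $L^2(\Sp)$. The norm $\|\cdot\|_r$ is also used for functions of $x$ alone, and $L^qH^r$ stands for $L^q(I;H^r_xL^2_p)$ on the time interval $I=[t_1,t_2]$ under discussion. For a single Fourier mode, $\na$ and $\Delta$ act in $p$.

For fixed $\nu>0$ we use the standard local theory given by energy estimates. Data in $H^s_xL^2_p$ generate a unique solution, continuous in that space, with $\na_pf\in L^2H^s$. It continues as long as $\|f\|_s$ is bounded, and it propagates higher Sobolev regularity. On compact time intervals, smooth solutions are differentiable in $L^2$ with respect to smooth variations of the data. The a priori estimates below are justified by approximation with smooth data.

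We quote two linear results from \cite{CDG1}. Let $S_k(t)=\e^{t(\nu\Delta-\ii k\cdot p)}$. The enhanced dissipation estimate stated in \cite[\S1.3]{CDG1} gives, after rescaling time by $|k|$,
\begin{equation}\label{eq:ED}
\|S_k(t)\|_{L^2\to L^2}\les\e^{-c\nu^{1/2}t}\qquad(k\ne0,\ t\ge0).
\end{equation}
Next, let $f^0$ solve $\pa_tf^0+p\cdot\na_xf^0+B\sigma^0=0$ with $\sigma^0=\sigma[f^0]$ and $f^0(0)=\fin$. Under \eqref{eq:P}, \cite[Theorem 1]{CDG1} gives
\begin{equation}\label{eq:LD}
|\sigma^0_k(t)|\les\la|k|t\ra^{-2}M_k,\qquad M_k:=\|\fin_k\|_{H^4(\Sp)}.
\end{equation}
The uniformity of this bound in $k$ is checked in Section \ref{sec:app}. In the setting of Theorem \ref{thm:main}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:M}
\sum_k\la k\ra^{s+4}M_k\les\eps .
\end{equation}

\subsection{Space-time estimates}
Define
\[
\|g\|_{X^r}=\|g\|_{L^\infty H^r}+\nu^{1/2}\|\na_pg\|_{L^2H^r}+\kappa\|g_{\ne}\|_{L^2H^r}+\|\sigma[g]\|_{L^2H^r}.
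\]
Let $\|G\|_{Y^r}$ be the infimum of
\[
\|G^0\|_{L^1H^r}+\nu^{-1/2}\|G^1\|_{L^2H^r}+\kappa^{-1}\|G^2\|_{L^2H^r}+\|\tau\|_{L^2H^r}
\]
over all decompositions $G=G^0+\na_p\cdot G^1+G^2+B\tau$, where $G^1$ is tangent to $\Sp$, $G^2$ has mean zero in $x$, and $\tau$ is a field.

\begin{proposition}\label{prop:lin}
There is $\delta_1>0$ such that the following holds, uniformly in $I$.
\begin{itemize}
\item[(i)] If $r\ge0$ and $\cL g=G$, then
\[
\|g\|_{X^r}+\nu^{1/4}\|g_{\ne}\|_{L^2H^r}\les\|g(t_1)\|_r+\|G\|_{Y^r}.
\]
\item[(ii)] Let $r\in\{0,s\}$, and let $v(t,x)$ be real and divergence free, with $\|v\|_{L^2H^s}\le\delta_1\kappa$. If $\cL g+v\cdot\na_xg=G$, then $\|g\|_{X^r}\les\|g(t_1)\|_r+\|G\|_{Y^r}$.
\end{itemize}
\end{proposition}

Since $s-1>3/2$, multiplication by an element of $H^{s-1}_x$ is bounded on $H^r_x$ for $0\le r\le s-1$, and $H^s_x$ is an algebra. Moreover $u[\tau]\cdot\na_xg$ has mean zero in $x$, and so does $\cN(\tau,\bar f)$ when $\bar f$ is independent of $x$. Treating these two as terms of type $G^2$, we get
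\begin{equation}\label{eq:bil}
\begin{aligned}
\|\na_p\cdot(F[\tau]g)\|_{Y^r}&\les\nu^{-1/2}\|\tau\|_{L^2H^s}\|g\|_{L^\infty H^r},&&r\in\{0,s\},\\
\|\cN(\tau,g)\|_{Y^r}&\les\nu^{-1/2}\|\tau\|_{L^2H^r}\|g\|_{L^\infty H^s},&&0\le r\le s-1,\\
\|\cN(\tau,\bar f)\|_{Y^r}&\les\kappa^{-1}\|\tau\|_{L^2H^r}\sup_I\|\bar f\|_{H^1(\Sp)},&&r\ge0.
\end{aligned}
\end{equation}

\subsection{Quasilinear approximation}
The next three propositions assume the hypotheses of Theorem \ref{thm:main}. Set
\[
\Theta_k=\ii tk\cdot p+\tfrac13\nu t^3|k_\perp|^2,\qquad a_k=\e^{\ii T_0k\cdot p}f^0_k(T_0).
\]
On $[T_0,T_1]$ we approximate $f$ by $\bar f+f_L$, where
\[
\bar f=\e^{\nu t\Delta_p}\fin_0,\qquad f_L=\sum_{k\ne0}f_{L,k}\e^{\ii k\cdot x},\qquad f_{L,k}=\e^{-\Theta_k}a_k .
\]

\begin{proposition}\label{prop:app}
On $I=[T_0,T_1]$ we have
\begin{gather*}
\|f_L(t)\|_{s+1}\les\eps\rho^{-3/2},\qquad\|\sigma[f_L](t)\|_s\les\eps t^{-2},\qquad\|f_L\|_{X^s}\les\eps,\\
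\|\cL f_L\|_{L^1H^s}+\|(f^0-\bar f-f_L)(T_0)\|_s\les\eps\nu^{1/6}.
\end{gather*}
\end{proposition}

\begin{proposition}\label{prop:short}
The solution exists on $I=[0,T_0]$, where
\[
\|f\|_{X^N}\les\eps,\qquad\|f-f^0\|_{X^s}\les\eps\nu^{1/6}.
\]
Any two such solutions satisfy $\|\tilde f-f\|_{X^0}\les\|\tilde f^{\mathrm{in}}-\fin\|_0$ on this interval.
\end{proposition}

\begin{proposition}\label{prop:re}
Let $I=[T_0,T]$ with $T\le T_1$. Let $r,v$ be as in Proposition \ref{prop:lin}(ii), and let $\tau$ be a field. If $\cL g+v\cdot\na_xg+\cN(\tau,f_L)=G$, then
\[
\|g\|_{X^r}\les\|g(T_0)\|_r+\|G\|_{Y^r}+\eps\kappa^{-1}\|\tau\|_{L^2H^r}.
\]
\end{proposition}

\subsection{Energy estimate in the large-time regime}
After $T_1$, only the spatial average has to be kept in the approximation.

\begin{proposition}\label{prop:large}
There is $\delta_2>0$ with the following property. Let $\pa_t\bar f=\nu\Delta_p\bar f$, with $\bar f$ independent of $x$, and let $f=\bar f+g$ solve \eqref{eq:f} from the time $t_1$. Suppose that $\|\bar f(t_1)\|_{H^1(\Sp)}\le\delta_2\kappa$ and $\|g(t_1)\|_s\le\delta_2\nu^{1/2}$. Then $f$ is global, $\|g\|_{X^s}\les\|g(t_1)\|_s$ on $[t_1,\infty)$, and
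\[
\|g_{\ne}(t)\|_r\les\e^{-c\nu^{1/2}(t-t_1)}\|g_{\ne}(t_1)\|_r,\qquad0\le r\le s-1 .
\]
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rough}}
We begin with Theorem \ref{thm:main}. Write $\sigma=\sigma[f]$, and note that $\eps\nu^{1/6}\le\delta\nu^{1/2}$. On $[0,T_0]$, the bounds \eqref{eq:t1}--\eqref{eq:t3} follow from Proposition \ref{prop:short}, \eqref{eq:LD} and \eqref{eq:M}.

On $I=[T_0,T]\subset[T_0,T_1]$, the remainder $g=f-\bar f-f_L$ solves
\[
\cL g+u\cdot\na_xg+\cN(\sigma,f_L)=-\cL f_L-\na_p\cdot(F[\sigma]g)-\cN(\sigma,\bar f),
\]
and $\|g(T_0)\|_s\les\eps\nu^{1/6}$. Put $X=\|g\|_{X^s}$ and $\Sigma=\|\sigma\|_{L^2H^s}$. Proposition \ref{prop:app} gives $\Sigma\les X+\eps\nu^{1/6}$. As long as $X\le\eta\nu^{1/2}$ with $\eta\le1$, we have $\|u\|_{L^2H^s}\le\delta_1\kappa$. Proposition \ref{prop:re} and \eqref{eq:bil} then yield
\[
X\les\eps\nu^{1/6}+\nu^{-1/2}\Sigma X+\delta\Sigma\les\eps\nu^{1/6}+(\eta+\delta)X .
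\]
Fix $\eta$ small and take $\delta\ll\eta$. By continuity, the solution reaches $T_1$ and $X\les\eps\nu^{1/6}$. Together with Proposition \ref{prop:app}, this proves \eqref{eq:t1}--\eqref{eq:t3} up to $T_1$, because $\nu^{1/2}T_1\le1$.

Since $\rho(T_1)^{-3/2}\le\nu^{1/6}$, we have $\|(f-\bar f)(T_1)\|_s\les\eps\nu^{1/6}$. Proposition \ref{prop:large} with $t_1=T_1$ gives \eqref{eq:t1}--\eqref{eq:t3} for all later times.

It remains to prove \eqref{eq:US} for $t\ge T_0$. The difference $w=\tilde f-f$ solves
\begin{equation}\label{eq:w}
\cL w+\cN(\tilde\sigma,w)+\cN(\sigma[w],f)=0,\qquad\tilde\sigma=\sigma[\tilde f].
\end{equation}
We have written $f=\bar f+f_L+g$ on $[T_0,T_1]$ and $f=\bar f+g$ on $[T_1,\infty)$. On both intervals $\|g\|_{L^\infty H^s}+\|\tilde\sigma\|_{L^2H^s}\les\delta\nu^{1/2}$, so \eqref{eq:bil} gives
\[
\|\na_p\cdot(F[\tilde\sigma]w)+\cN(\sigma[w],\bar f+g)\|_{Y^0}\les\delta\|w\|_{X^0}.
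\]
Take $r=0$ and $v=u[\tilde\sigma]$. Apply Proposition \ref{prop:re} on the first interval, and Proposition \ref{prop:lin}(ii) on bounded parts of the second. In each case $\|w\|_{X^0}\les\|w(t_1)\|_0+\delta\|w\|_{X^0}$, and \eqref{eq:US} follows.

Theorem \ref{thm:rough} is Proposition \ref{prop:large} with $t_1=0$ and $\bar f=0$, followed by the same estimate of $w$.\qed

\section{Space-time estimates for the linearized equation}\label{sec:lin}

\subsection{Oscillatory integrals and depletion}

\begin{lemma}\label{lem:osc}
Let $e$ be a unit vector and $\mu=e\cdot p$. Uniformly in $t\in\R$ and $A\ge0$,
\begin{align}
\Big|\int_{\Sp}\e^{-\ii t\mu}h\,dp\Big|&\les\la t\ra^{-1}\|h\|_{W^{1,4}},\label{eq:osc1}\\
\Big|\int_{\Sp}\e^{-\ii t\mu-A(1-\mu^2)}(P_{e^\perp}p)\,h\,dp\Big|&\les\la t\ra^{-2}\|h\|_{C^2}.\label{eq:osc2}
\end{align}
\end{lemma}

\begin{proof}
Use polar coordinates $(\theta,\phi)$ about $e$, so that $\mu=\cos\theta$ and $dp=d\mu\,d\phi$. One integration by parts in $\mu$ proves \eqref{eq:osc1}, since
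\[
\|h\|_{L^\infty}+\iint|\pa_\theta h|\,d\theta\,d\phi\les\|h\|_{L^\infty}+\|\na h\|_{L^4}\|1/\sin\theta\|_{L^{4/3}}\les\|h\|_{W^{1,4}}.
\]

For \eqref{eq:osc2}, let $\|h\|_{C^2}=1$ and $z=1-\mu^2$. The integral is $\int_{-1}^1\e^{-\ii t\mu}\psi\,\e^{-Az}d\mu$, where
\[
\psi=\sin\theta\,h_1(\theta),\qquad h_1=\int(\cos\phi,\sin\phi)\,h\,d\phi .
\]
The function $h_1\in C^2[0,\pi]$ vanishes at both ends, so $h_1/\sin\theta$ is Lipschitz. Hence $|\psi|\les z$, and $\pa_\mu\psi=-h_1'-h_1\cot\theta$ is bounded and of bounded variation. Therefore $\psi\e^{-Az}$ vanishes at $\mu=\pm1$, and its derivative is bounded, with total variation at most $C+C\int_{-1}^1(A+A^2z)\e^{-Az}d\mu\les1$. Now integrate by parts twice.
\end{proof}

We next record the properties of the phase. For $k\neq0$ we have $\na\Theta_k=(\ii t-\frac23\nu t^3k\cdot p)k_\perp$. Thus, for $0\le t\le\nu^{-1/2}$,
\begin{equation}\label{eq:Th}
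|\na\Theta_k|+t|\pa_t\na\Theta_k|\les t|k||k_\perp|,\qquad|\na^2\Theta_k|\les t|k|^2,
\end{equation}
and $\big|\na\Theta_k\cdot\na\Theta_k+t^2|k_\perp|^2\big|\les t|k|^2\,\nu t^3|k_\perp|^2$. Let $\chi_k=\e^{-\nu t^3|k_\perp|^2/6}$, so that $|\e^{-\Theta_k}|=\chi_k^2$. Since $|k_\perp|=|k|\sin\theta$ and $|k|\geq1$,
\begin{equation}\label{eq:chi}
\big\||k_\perp|^j\chi_k\big\|_{L^q(\Sp)}\les|k|^j\rho^{-3j/2-3/q},\qquad j=0,1,\quad 2\le q\le\infty .
\end{equation}
For a function $a(p)$,
\[
(\pa_t+\ii k\cdot p-\nu\Delta)(\e^{-\Theta_k}a)=\nu\e^{-\Theta_k}\big[(\Delta\Theta_k-\na\Theta_k\cdot\na\Theta_k-t^2|k_\perp|^2)a+2\na\Theta_k\cdot\na a-\Delta a\big].
\]
Consequently, for $0\le t\le\nu^{-1/2}$,
\begin{equation}\label{eq:res}
\big|(\pa_t+\ii k\cdot p-\nu\Delta)(\e^{-\Theta_k}a)\big|\les\nu|k|^2\big(t|a|+t|k_\perp||\na a|+|\na^2a|\big)\chi_k .
\end{equation}

\subsection{Coercive commutator estimates}
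Fix $k\ne0$ and let $\mu=\hat k\cdot p=\cos\theta$. Let $Y_{\ell,n}$, $\ell\ge|n|$, be the orthonormal spherical harmonics with axis $\hat k$. Suppressing the dependence of the coefficients on $n$, we have
\[
\mu Y_{\ell,n}=\ja_{\ell+1}Y_{\ell+1,n}+\ja_\ell Y_{\ell-1,n},\qquad\ja_\ell^2=\frac{\ell^2-n^2}{4\ell^2-1}.
\]
Let $\Pi$ be the projection onto the harmonics with $n=\pm1$ and $\ell\le3$. The components of $\varphi_k$ lie in the span of $Y_{2,\pm1}$, so $|\int\varphi_kh\,dp|\les\|\Pi h\|$.

For a bounded self-adjoint operator $Q$ on $L^2(\Sp)$, put $\cC_Q(h)=2\re\la Qh,-\ii\mu h\ra$. Then
\begin{equation}\label{eq:vir}
|k|\,\cC_Q(h)=\frac d{dt}\la Qh,h\ra-2\re\la Qh,(\pa_t+\ii k\cdot p)h\ra .
\end{equation}

\begin{lemma}\label{lem:Q}
Let $\varpi\in\{0,\kappa\}$. There are self-adjoint operators $Q_1,Q_2$ with $\|Q_jh\|\les\|h\|$ and $\|\na Q_jh\|\les\|\na h\|+\kappa\|h\|$, such that
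\begin{align}
&\cC_{Q_1}(h)\ge c\|\Pi h\|^2-C\varpi\|h\|^2,&&|\la Q_1h,\varphi_k\ra|\les\|\Pi h\|,\qquad\varpi\|\na Q_1h\|\les\|h\|,\label{eq:Q1}\\
&\cC_{Q_2}(h)\ge c\kappa^2\|h\|^2-C\nu\|\na h\|^2,&&|\la Q_2h,\varphi_k\ra|\les\kappa\|h\|.\label{eq:Q2}
\end{align}
\end{lemma}

\begin{proof}
Let $h_\ell$ be the coefficients of $h$ for a given $n$. For real weights $b_\ell$, which may depend on $n$, define
\[
\la Qh,h\ra=\sum_{n,\ell}b_{\ell+1}\ja_{\ell+1}\im(h_\ell\overline{h_{\ell+1}}).
\]
Differentiate this form along $\dot h_\ell=-\ii(\ja_{\ell+1}h_{\ell+1}+\ja_\ell h_{\ell-1})$ and use $\ja_{|n|}=0$. The result is
\begin{equation}\label{eq:C}
\cC_Q(h)=\sum_{n,\ell}\Big[(b_{\ell+1}\ja_{\ell+1}^2-b_\ell\ja_\ell^2)|h_\ell|^2-(b_{\ell+2}-b_{\ell+1})\ja_{\ell+1}\ja_{\ell+2}\re(h_\ell\overline{h_{\ell+2}})\Big].
\end{equation}
For $Q_1$ take $b_\ell=(1+\varpi\ell)^{-1}$ when $n=\pm1$, and $b_\ell=0$ otherwise. For $Q_2$ take $b_\ell=\min(\kappa\ell,1)$ for every $n$. Both operators preserve $n$ and are tridiagonal in $\ell$, with entries $O(b_\ell)$. All the upper bounds in the lemma follow from this.

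When $n=\pm1$, the sequence $\ja_\ell^2=\frac14-\frac3{4(4\ell^2-1)}$ is strictly increasing. The weights of $Q_1$ satisfy $|b_{\ell+1}-b_\ell|\le\varpi$. So \eqref{eq:C} gives the lower bound in \eqref{eq:Q1}.

For $Q_2$ we use the identity $(2\ell+3)\ja_{\ell+1}^2-(2\ell-1)\ja_\ell^2=1$. It implies
\[
(\ell+1)\ja_{\ell+1}^2-\ell\ja_\ell^2=\tfrac12(1-\ja_\ell^2-\ja_{\ell+1}^2),\qquad|\ja_{\ell+1}^2-\ja_\ell^2|\les(\ell+1)^{-1}.
\]
Hence for $b_\ell=\kappa\ell$ the right side of \eqref{eq:C} equals $\frac\kappa2(\|h\|^2-\|\mu h\|^2)$. Replacing $\kappa\ell$ by $\min(\kappa\ell,1)$ changes only the coefficients with $\ell>\kappa^{-1}-2$, each by $O(\kappa)$. Therefore
\[
\cC_{Q_2}(h)\ge\tfrac\kappa2\|h\sin\theta\|^2-C\kappa^3\|\na h\|^2 .
\]
Finally, integrate $\na\cdot(\mu\na\mu)=3\sin^2\theta-2$ against $|h|^2$. This gives $\|h\|^2\le\frac32\|h\sin\theta\|^2+\|h\sin\theta\|\|\na h\|$. Thus $\kappa^2\|h\|^2\les\kappa\|h\sin\theta\|^2+\kappa^3\|\na h\|^2$, which completes \eqref{eq:Q2}.
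\end{proof}

\subsection{The passive equation and the Volterra kernel}

\begin{lemma}\label{lem:pass}
Let $k\ne0$ and $(\pa_t+\ii k\cdot p-\nu\Delta)h=G^0+\na\cdot G^1+G^2$ on $I\times\Sp$. Then
\[
\|h\|_{L^\infty L^2}+\nu^{1/2}\|\na h\|_{L^2L^2}+\nu^{1/4}\|h\|_{L^2L^2}+\|\Pi h\|_{L^2L^2}\les D,
\]
where $D=\|h(t_1)\|+\|G^0\|_{L^1L^2}+\nu^{-1/2}\|G^1\|_{L^2L^2}+\nu^{-1/4}\|G^2\|_{L^2L^2}$. Moreover, for $\tau\in L^2(I;\mathbb C^3)$,
\begin{equation}\label{eq:dual}
\nu^{1/4}\Big\|\int_{t_1}^tS_k(t-t')\,\varphi_k\cdot\tau(t')\,dt'\Big\|_{L^2L^2}\les\|\tau\|_{L^2(I)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $G^1=0$. The third term is bounded by Duhamel's formula, \eqref{eq:ED} and Young's inequality. The first two then follow from the energy identity. In particular, the map $G^2\mapsto\na h$ has norm $O(\nu^{-3/4})$ on $L^2L^2$. Since $S_k^*=S_{-k}$, duality and reversal of time give the same bound for $G^1\mapsto h$. With the energy identity, the first three terms are therefore bounded for general $G^1$.

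For the fourth term, integrate \eqref{eq:vir} with $Q=Q_1$ and $\varpi=0$. After moving one derivative onto $Q_1h$ in the terms $\nu\Delta h$ and $\na\cdot G^1$, the right side is $O(D^2)$. Estimate \eqref{eq:dual} is dual to the bound for $G^2\mapsto\int\varphi_kh\,dp$.
\end{proof}

Let $\varphi=p_1p_3$ and $K_\nu(t)=\int\varphi\,S_{e_3}(t)\varphi\,dp$. For $\nu=0$ this is the kernel in \eqref{eq:P}. By scaling, and by symmetry under the orthogonal maps that fix $k$,
\begin{equation}\label{eq:ker}
\int\varphi_k\,S_k(t)(\varphi_k\cdot z)\,dp=K_{\nu/|k|}(|k|t)\,P_{k^\perp}z,\qquad z\in\mathbb C^3 .
\end{equation}
The following fact can also be deduced from the mixing estimates of \cite{CDG1}. Depletion gives a short proof.

\begin{lemma}\label{lem:K}
$\|K_\nu-K_0\|_{L^1(0,\infty)}\to0$ as $\nu\to0$.
\end{lemma}

\begin{proof}
Take $k=e_3$. Since $|\varphi|\le|k_\perp|$, estimates \eqref{eq:res} and \eqref{eq:chi} bound the residual of $\e^{-\Theta_k}\varphi$ in $L^2(\Sp)$ by $C\nu(t\rho^{-3}+\rho^{-3/2})$. The time integral of this is $O(\kappa)$. Apply Lemma \ref{lem:pass} to $S_k(t)\varphi-\e^{-\Theta_k}\varphi$ on $[0,\nu^{-1/2}]$. With $\widetilde K_\nu=\int\varphi^2\e^{-\Theta_k}dp$, we find
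\[
\|K_\nu-\widetilde K_\nu\|_{L^1(0,\nu^{-1/2})}\les\nu^{-1/4}\kappa=\nu^{1/12},\qquad\|S_k(\tfrac12\nu^{-1/2})\varphi\|\les\kappa .
\]
By \eqref{eq:osc2}, $|\widetilde K_\nu|\les\la t\ra^{-2}$, so $\widetilde K_\nu\to K_0$ in $L^1$ by dominated convergence. The operator $S_k(t)$ is symmetric for the bilinear pairing. Hence, for $t\ge\nu^{-1/2}$, \eqref{eq:ED} gives
\[
|K_\nu(t)|=\Big|\int(S_k(t/2)\varphi)^2dp\Big|\les\kappa^2\e^{-c\nu^{1/2}t}.
\]
The integral of this tail is $O(\nu^{1/6})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}

\begin{proof}[Proof of (i)]
The mode $k=0$ solves a heat equation with source $G^0_0+\na\cdot G^1_0$, and the energy identity suffices. For $k\ne0$, let $h$ solve the equation of Lemma \ref{lem:pass} with data $g_k(t_1)$ and source $G^0_k+\na\cdot G^1_k+G^2_k$. With $\sigma_k=\sigma[g]_k$,
\begin{equation}\label{eq:Duh}
g_k(t)=h(t)-\beta\int_{t_1}^tS_k(t-t')\,\varphi_k\cdot(\sigma_k-\tau_k)(t')\,dt' .
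\end{equation}
Let $*$ denote convolution in time starting from $t_1$. By \eqref{eq:ker},
\begin{equation}\label{eq:Vol}
\sigma_k+\beta K_{\nu/|k|}(|k|\,\cdot)*(\sigma_k-\tau_k)=\int\varphi_kh\,dp .
\end{equation}
The operator $1+\beta K_0(|k|\,\cdot)*$ has a Laplace symbol that is bounded away from zero on $\re z\ge0$, uniformly in $k$. Indeed, the symbol is continuous, it does not vanish by \eqref{eq:P}, and it tends to $1$ as $|z|+|k|\to\infty$. So this operator has a causal inverse on $L^2(I)$, bounded uniformly in $k$ and $I$. By Lemma \ref{lem:K} and a Neumann series, the same holds with $K_{\nu/|k|}$ in place of $K_0$.

Thus $\|\sigma_k\|_{L^2}\les\|\Pi h\|_{L^2L^2}+\|\tau_k\|_{L^2}$. Then \eqref{eq:Duh} and \eqref{eq:dual} bound $\nu^{1/4}\|g_k\|_{L^2L^2}$. In the energy identity for $g_k$, the terms containing $B$ are $O(|\sigma_k|^2+|\sigma_k||\tau_k|)$, so the remaining norms are bounded too. Sum the squares over $k$ with the weight $\la k\ra^{2r}$, using $\kappa\le\nu^{1/4}$, and Minkowski's inequality for $G^0$.
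\end{proof}

The next lemma allows sources that lose a full derivative.

\begin{lemma}\label{lem:hl}
Let $r\ge0$ and $\cL g=G+H+\na_p\cdot H^1$, where either $H^1=0$ or $|I|\le T_0$. Put $D=\|g(t_1)\|_r+\|G\|_{Y^r}$. For every $\eta>0$ and all $\nu\le\nu_0(\eta)$,
\[
\|\sigma[g]\|_{L^2H^r}\le\eta\|g\|_{X^r}+C_\eta\big(D+\|H\|_{L^1H^{r-1}}+\kappa^{-1}\|H^1\|_{L^1H^r}\big).
\]
\end{lemma}

\begin{proof}
Let $X=\|g\|_{X^r}$ and let $k_0$ be large. Take $\varpi=0$ if $H^1=0$, and $\varpi=\kappa$ otherwise. For $|k|>k_0$, apply \eqref{eq:vir} with $Q_1$ to $g_k$ and divide by $|k|$. By \eqref{eq:Q1}, the terms containing $B$ are at most $Ck_0^{-1}(\|\Pi g_k\|^2+|\tau_k|^2)$, and the first of these is absorbed on the left. Integrating in time and summing over $k$, we obtain
\[
\sum_{|k|>k_0}\la k\ra^{2r}\|\sigma[g]_k\|_{L^2}^2\les k_0^{-1}(X^2+D^2)+\varpi|I|X^2+X\big(\|H\|_{L^1H^{r-1}}+\kappa^{-1}\|H^1\|_{L^1H^r}\big).
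\]
Here $\varpi|I|\le\nu^{1/6}$.

For $|k|\le k_0$ we use linearity. By (i), the data, $G$ and $H$ contribute at most $C(D+k_0\|H\|_{L^1H^{r-1}})$. The contribution of $H^1$ to the right side of \eqref{eq:Vol} is
\[
-\int_{t_1}^t\!\int H^1_k(t')\cdot\na S_k(t-t')\varphi_k\,dp\,dt' .
\]
The $H^1(\Sp)$ energy identity gives $\|\na S_k(t)\varphi_k\|\les1+|k|t$. So this expression is bounded in $L^2(I)$ by $Ck_0T_0^{3/2}\|H^1_k\|_{L^1L^2}$, and $T_0^{3/2}\le\kappa^{-1}$. Invert \eqref{eq:Vol} as before, and choose $k_0$ in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $X=\|g\|_{X^r}=X_1+X_2+\Sigma$, where $X_2=\kappa\|g_{\ne}\|_{L^2H^r}$ and $\Sigma=\|\sigma[g]\|_{L^2H^r}$. Let $D$ be as in Lemma \ref{lem:hl}. The term $H=-v\cdot\na_xg=-\na_x\cdot(vg_{\ne})$ satisfies
\[
\|H\|_{L^1H^{r-1}}\les\|v\|_{L^2H^s}\|g_{\ne}\|_{L^2H^r}\le\delta_1X .
\]
In the energy identity, $H$ contributes nothing when $r=0$. When $r=s$ it contributes only through a commutator. Since $s>5/2$, we have $\|[\la\na_x\ra^s,v]\cdot\na_xg\|_0\les\|v\|_s\|g_{\ne}\|_s$. In both cases
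\begin{equation}\label{eq:X1}
X_1^2\les D^2+DX+\delta_1X^2+\Sigma^2 .
\end{equation}
Next apply \eqref{eq:vir} with $Q_2$, divide by $|k|$, integrate, and sum over $k\ne0$. By \eqref{eq:Q2},
\[
X_2^2\les X\big(X_1+\Sigma+D+\|H\|_{L^1H^{r-1}}\big).
\]
For small $\delta_1$ this gives $X\les X_1+\Sigma+D$, and then $X\les D+\Sigma$ by \eqref{eq:X1}. Lemma \ref{lem:hl} gives $\Sigma\le\eta X+C_\eta(D+\delta_1X)$. Choose first $\eta$ and then $\delta_1$.
\end{proof}

\section{The approximate solution}\label{sec:app}

We first check that \eqref{eq:LD} is uniform in $k$. The function $y(t)=\sigma_k^0(t/|k|)$ solves
\[
y+\beta|k|^{-1}K_0*y=\int\e^{-\ii t\mu}\varphi_k\fin_k\,dp .
\]
By \eqref{eq:osc2}, the right side is $O(\la t\ra^{-2}M_k)$ and $K_0=O(\la t\ra^{-2})$. Since $\la t\ra^{-2}*\la t\ra^{-2}\les\la t\ra^{-2}$, a Neumann series gives a uniform bound for all large $|k|$. The cited theorem is needed only for finitely many modes.

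For $t\le T_0$ and $k\ne0$, Duhamel's formula reads
\begin{equation}\label{eq:prof}
\e^{\ii tk\cdot p}f_k^0(t)=\fin_k-\beta\varphi_k\cdot\zeta(\hat k\cdot p),\qquad\zeta(\mu)=\int_0^t\e^{\ii t'|k|\mu}\sigma_k^0(t')\,dt' .
\end{equation}
By \eqref{eq:LD}, $|\zeta|\les M_k$ and $|\zeta'|+|\zeta''|\les T_0M_k$. The Hausdorff--Young inequality gives $\|\zeta'\|_{L^4(\R)}\les M_k$, because $t\la t\ra^{-2}\in L^{4/3}$. Therefore
\begin{equation}\label{eq:a}
\|a_k\|_{L^\infty}+\|\na a_k\|_{L^4}\les M_k,\qquad\|a_k\|_{C^2}\les T_0M_k .
\end{equation}
The same bounds at earlier times, with \eqref{eq:M}, give
\begin{equation}\label{eq:f0}
\|\Delta_pf^0(t)\|_s\les T_0^2\eps,\qquad t\le T_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:app}]
We estimate each mode and sum with \eqref{eq:M}. From \eqref{eq:Th}, \eqref{eq:chi} and \eqref{eq:a},
\[
\|f_{L,k}\|\les\rho^{-3/2}M_k,\qquad\|\na f_{L,k}\|\les|k|^2(1+t\rho^{-3})M_k .
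\]
Insert \eqref{eq:prof} at time $T_0$ into $\sigma[f_L]_k$, and apply \eqref{eq:osc2} with $A=\nu t^3|k|^2/3$. This gives
\[
|\sigma[f_L]_k(t)|\les M_k\Big(t^{-2}+\int_0^{T_0}\la t-t'\ra^{-2}\la t'\ra^{-2}dt'\Big)\les t^{-2}M_k .
\]
The first three claims follow, and so does $\|B\sigma[f_L]\|_{L^1H^s}\les\eps/T_0=\eps\nu^{1/6}$.

By \eqref{eq:res} and \eqref{eq:a}, the rest of $(\cL f_L)_k$ has norm at most $C\nu|k|^3M_k(t\rho^{-3/2}+T_0t\rho^{-3})$. Moreover
\[
\nu\int_0^{T_1}\big(t\rho^{-3/2}+T_0t\rho^{-3}\big)dt\les\nu^{1/2}T_1^{1/2}+\kappa T_0\les\nu^{1/6}.
\]
Finally, $\|(f_k^0-f_{L,k})(T_0)\|\les\nu T_0^3|k|^2M_k$ for $k\ne0$, and $\|\fin_0-\bar f(T_0)\|\les\nu T_0M_0$. Since $\nu T_0^3=\nu^{1/2}$, the last claim follows.
\end{proof}

The reaction term requires pointwise bounds. They express the depletion of $\na_pf_L$.

\begin{lemma}\label{lem:pt}
Let $\alpha(t)=t\rho^{-3/2}$ and $d_l=\e^{\ii tl\cdot p}\na f_{L,l}$. For $l\ne0$ and $T_0\le t\le T_1$,
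\begin{gather*}
\|\na f_{L,l}\|_{L^\infty}+t\|(\pa_t+\ii l\cdot p)\na f_{L,l}\|_{L^\infty}\les|l|^2M_l\,\alpha,\\
\|\na^2f_{L,l}\|_{L^\infty}\les|l|^4M_l\,\alpha^2,\qquad\|d_l\|_{W^{1,4}}\les|l|^2M_l\,t\rho^{-3/4}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\alpha\sim\min(t,(\nu t)^{-1/2})$. So $T_0\les\alpha$ and $t\les\alpha^2$ on $[T_0,T_1]$. By \eqref{eq:Th} and \eqref{eq:chi}, $|\na\Theta_l|\chi_l\les|l|^2\alpha$. The $L^\infty$ bounds now follow from \eqref{eq:Th}, \eqref{eq:a}, the inequality $\nu t^3|l_\perp|^2\chi_l\les1$, and the formulas
\begin{align*}
\na f_{L,l}&=\e^{-\Theta_l}(\na a_l-a_l\na\Theta_l),\\
(\pa_t+\ii l\cdot p)\na f_{L,l}&=-\nu t^2|l_\perp|^2\na f_{L,l}-\e^{-\Theta_l}a_l\,\pa_t\na\Theta_l,\\
|\na^2f_{L,l}|&\les\chi_l^2\big(|\na^2a_l|+|\na\Theta_l||\na a_l|+(|\na^2\Theta_l|+|\na\Theta_l|^2)|a_l|\big).
\end{align*}
Next, $d_l=\chi_l^2(\na a_l-a_l\na\Theta_l)$ and $|\na\chi_l^2|\les\nu t^3|l||l_\perp|\chi_l^2$. Using $\nu t^3\le t$, we get
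\[
|\na d_l|\les\big(|\na^2a_l|+t|l|^2|a_l|\big)\chi_l+|l|^2\alpha|\na a_l| .
\]
The last bound of the lemma follows from \eqref{eq:a} and $\|\chi_l\|_{L^4}\les\rho^{-3/4}$.
\end{proof}

\section{Nonlinear energy estimates}\label{sec:en}

\subsection{Energy estimate in the short-time regime}

\begin{proof}[Proof of Proposition \ref{prop:short}]
\textit{Step 1. High norms.}
Let $\Omega=p\times\na_p$ be the rotation fields, which commute with $\Delta_p$. Let $\Gamma^J$ denote a product of $|J|$ of the six operators $\pa_{x_i}$ and $T_0^{-1}\Omega_i$, and set
\[
\cE^2=\sum_{|J|\le N}\|\Gamma^Jf\|_0^2,\qquad\sigma=\sigma[f].
\]
Then $\cE(0)\les\eps$. We estimate the terms in the energy identity for $\Gamma^Jf$.

Since $[\Omega_i,p\cdot\na_x]=(\Omega_ip)\cdot\na_x$, we have $\|[\Gamma^J,p\cdot\na_x]f\|_0\les T_0^{-1}\cE$. The term $\la\Gamma^JB\sigma,\Gamma^Jf\ra$ is $O(\|\sigma\|_N^2)$ if $\Gamma^J$ contains only $x$ derivatives. Otherwise it is $O(T_0^{-1}\|\sigma\|_N\cE)$.

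In the nonlinear term write $F\cdot\na_p=T_0\,(p\times F)\cdot T_0^{-1}\Omega$, where $F=F[\sigma]$. The terms with $|J|+1$ derivatives on $f$ are integrated by parts. Each of the others is bounded by $CT_0|\na_x^j\na_xu||\Gamma^{J'}f|$, with $j\leq N$, $|J'|\le N$ and $j+|J'|\le N+1$. If $j\le N-2$, put the first factor in $L^\infty_x$. Otherwise $|J'|\le2$, and we put the second in $L^\infty_xL^2_p$. Altogether,
\[
\frac d{dt}\cE^2+\nu\|\na_pf\|_N^2\les\big(T_0^{-1}+T_0\|\sigma\|_N\big)\cE^2+\|\sigma\|_N^2 .
\]

Suppose that $\Sigma:=\|\sigma\|_{L^2H^N}\le\kappa$ on $[0,T]\subset[0,T_0]$. Then $T_0\|\sigma\|_{L^1H^N}\le T_0^{3/2}\kappa=\nu^{1/12}$, and Gronwall's inequality gives
\[
\sup\cE+\|f\|_{X^N}\les\eps+\Sigma .
\]
Also $\|\cN(\sigma,f)\|_{N-1}\les T_0\|\sigma\|_N\cE$. Lemma \ref{lem:hl}, with $r=N$ and $H=-\cN(\sigma,f)$, yields
\[
\Sigma\le C\eta(\eps+\Sigma)+C_\eta\big(\eps+\nu^{1/12}(\eps+\Sigma)\big).
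\]
Thus $\Sigma\les\eps\le\delta\kappa$. By continuity, the solution exists on $[0,T_0]$ and $\sup\cE+\|f\|_{X^N}\les\eps$. In particular, for every field $\tau$,
\begin{equation}\label{eq:Nshort}
\|\cN(\tau,f)\|_r\les\eps T_0\|\tau\|_r,\qquad r\in\{0,s\},\quad t\le T_0 .
\end{equation}

\textit{Step 2. Comparison with $f^0$.}
The difference $g=f-f^0$ vanishes initially and solves $\cL g=-\cN(\sigma,f)+\nu\Delta_pf^0$. By \eqref{eq:LD}, $\|\sigma\|_{L^1H^s}\les\eps+T_0^{1/2}\|g\|_{X^s}$. Proposition \ref{prop:lin}(i), \eqref{eq:f0} and \eqref{eq:Nshort} give
\[
\|g\|_{X^s}\les\eps^2T_0+\eps T_0^{3/2}\|g\|_{X^s}+\nu T_0^3\eps .
\]
Here $\eps T_0\le\nu^{1/6}$ and $\eps T_0^{3/2}\le\nu^{1/12}$. Hence $\|g\|_{X^s}\les\eps\nu^{1/6}$ and $\|\sigma\|_{L^1H^s}\les\eps$.

\textit{Step 3. Differences.}
Let $w$ solve \eqref{eq:w}, and put $X=\|w\|_{X^0}$. Write the equation as $\cL w=G+H+\na_p\cdot H^1$, where
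\[
G=-\cN(\sigma[w],f),\qquad H=-u[\tilde\sigma]\cdot\na_xw,\qquad H^1=-F[\tilde\sigma]w .
\]
By \eqref{eq:Nshort}, and Step 2 applied to $\tilde f$,
\[
\|G\|_{L^1H^0}\les\nu^{1/12}X,\qquad\|H\|_{L^1H^{-1}}+\|H^1\|_{L^1H^0}\les\delta\kappa X .
\]
Integration by parts gives $|\la\cN(\tilde\sigma,w),w\ra|\les\|\tilde\sigma\|_s\|w\|_0^2$. So the energy identity yields $X\les\|w(0)\|_0+\|\sigma[w]\|_{L^2H^0}$. Lemma \ref{lem:hl} bounds the last term by $\eta X+C_\eta(\|w(0)\|_0+(\nu^{1/12}+\delta)X)$. Choose $\eta$, and then $\delta$ and $\nu$, small.
\end{proof}

\subsection{Energy estimate in the large-time regime}

\begin{proof}[Proof of Proposition \ref{prop:large}]
With $\sigma=\sigma[g]=\sigma[f]$, the equation is
\[
\cL g+u\cdot\na_xg=-\na_p\cdot(F[\sigma]g)-\cN(\sigma,\bar f).
\]
As long as $X=\|g\|_{X^s}\le\nu^{1/2}$, Proposition \ref{prop:lin}(ii) applies. With \eqref{eq:bil} it gives $X\les\|g(t_1)\|_s+\nu^{-1/2}X^2+\delta_2X$. By continuity the solution is global, and $X\les\|g(t_1)\|_s$.

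Now let $0\le r\le s-1$ and $t_1\le t'\le t$. We have $\cL g_{\ne}=-\cN(\sigma,\bar f+g)_{\ne}$. By \eqref{eq:bil}, the $Y^r$ norm of the right side on $[t',t]$ is at most $C\delta_2\|\sigma\|_{L^2H^r}$. This is absorbed in Proposition \ref{prop:lin}(i), so
\[
\|g_{\ne}(t)\|_r^2+\nu^{1/2}\int_{t'}^t\|g_{\ne}\|_r^2\,dt''\les\|g_{\ne}(t')\|_r^2 .
\]
Since $t'$ is arbitrary, it follows that $\nu^{1/2}(t-t')\|g_{\ne}(t)\|_r^2\les\|g_{\ne}(t')\|_r^2$. Thus the norm is at least halved over every interval of length $C\nu^{-1/2}$, and the exponential decay follows.
\end{proof}

\section{Control of the reaction term}\label{sec:re}

This section proves Proposition \ref{prop:re}.

\subsection{A corrector with finite memory}
The modes of $F=F[\tau]$ have the form $F_m=\sum_{j=1}^3\tau_m^j(t)V_{m,j}(p)$. The tangent fields $V_{m,j}$ are smooth, with bounds independent of $m$. Since $dp=d\mu\,d\phi$, Plancherel's theorem in $\mu$ gives, for $c\in L^2(\R)$ of compact support,
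\begin{equation}\label{eq:Pl}
\Big\|\int\e^{\ii t'm\cdot p}c(t')\,dt'\Big\|\les|m|^{-1/2}\|c\|_{L^2(\R)} .
\end{equation}

Let
\[
\Lambda(t)=\tfrac12t\rho(t)^{-2/3},\qquad I_m(t)=\{t'\in[T_0,t]:|m|(t-t')\le\Lambda(t')\}.
\]
We have $\Lambda\ge1$ for $t\geq T_0$. For $t'\in I_m(t)$ we have $t\le\frac32t'$, and so $\Lambda(t')\sim\Lambda(t)$. Define
\begin{align*}
Z_m(t)&=\int_{I_m(t)}\Big(1-\frac{|m|(t-t')}{\Lambda(t')}\Big)\e^{-\ii(t-t')m\cdot p}F_m(t')\,dt',\\
\widetilde Z_m(t)&=\int_{I_m(t)}\frac{|m|}{\Lambda(t')}\,\e^{-\ii(t-t')m\cdot p}F_m(t')\,dt' .
\end{align*}
Then $Z_m(T_0)=0$ and $(\pa_t+\ii m\cdot p)Z_m=F_m-\widetilde Z_m$. We measure the size of the field over the window by
\[
\omega_m(t)^2=\frac{|m|}{\Lambda(t)}\int_{I_m(t)}|\tau_m(t')|^2dt',\qquad\omega^2=\sum_m\la m\ra^{2r}\omega_m^2 .
\]
By Fubini's theorem, $\|\omega\|_{L^2(I)}\les\|\tau\|_{L^2H^r}$. A derivative in $p$ of the phase in $Z_m$ costs at most $C\Lambda$. Hence \eqref{eq:Pl} gives
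\begin{equation}\label{eq:Z}
\|Z_m\|\les\|\tau_m\|_{L^2(I)},\qquad|m|\|Z_m\|+\Lambda^{-1}|m|\|\na Z_m\|+\Lambda\|\widetilde Z_m\|\les\Lambda^{1/2}\omega_m .
\end{equation}

The corrector $R$ and its error $\widetilde R$ are defined by
\[
R_k=-\sum_{m+l=k}Z_m\cdot\na f_{L,l},\qquad
\widetilde R_k=\sum_{m+l=k}\Big(\widetilde Z_m\cdot\na f_{L,l}-Z_m\cdot(\pa_t+\ii l\cdot p)\na f_{L,l}\Big).
\]
They satisfy
\begin{equation}\label{eq:R}
(\pa_t+p\cdot\na_x)R=-F\cdot\na_pf_L+\widetilde R,\qquad R(T_0)=0 .
\end{equation}

\begin{lemma}\label{lem:R}
For $r\in\{0,s\}$,
\[
\|R\|_{X^r}+\kappa^{1/2}\|R\|_{L^2H^{r+1}}+\|\widetilde R\|_{L^1H^r}\les\eps\kappa^{-1}\|\tau\|_{L^2H^r}.
\]
\end{lemma}

\begin{proof}
In each estimate we use $\la m+l\ra\les\la m\ra\la l\ra$, take the $\ell^2$ norm in $m$, and sum over $l$ by \eqref{eq:M}. Note that $\alpha\les\Lambda\le t$. Lemma \ref{lem:pt} and \eqref{eq:Z} give, at each time,
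\begin{equation}\label{eq:Rb}
\begin{aligned}
\|R\|_r&\les\eps\alpha\|\tau\|_{L^2H^r},&\qquad\|R\|_{r+1}&\les\eps\alpha\Lambda^{1/2}\omega,\\
\|\na_pR\|_r&\les\eps\alpha\Lambda^{3/2}\omega,&\|\widetilde R\|_r&\les\eps\alpha\Lambda^{-1/2}\omega .
\end{aligned}
\end{equation}

For the field of $R$ we use the absence of echoes inside the window. If $k=m+l\ne0$, the contribution of $(m,l)$ to $\sigma[R]_k(t)$ is at most
\[
\sum_j\int_{I_m(t)}|\tau_m(t')|\,\Big|\int\e^{-\ii\xi\cdot p}\,\varphi_k\,\big(V_{m,j}\cdot d_l(t)\big)\,dp\Big|\,dt',\qquad\xi=tl+(t-t')m .
\]
Here $|\xi|\ge t-\Lambda(t')\ge t/2$. By \eqref{eq:osc1} and Lemma \ref{lem:pt}, the inner integral is $O(|l|^2M_l\rho^{-3/4})$. By the Cauchy--Schwarz inequality, $\int_{I_m(t)}|\tau_m|\,dt'\les\Lambda\omega_m$. Therefore
\begin{equation}\label{eq:Rs}
\|\sigma[R]\|_r\les\eps\Lambda\rho^{-3/4}\omega .
\end{equation}

Since $t\le\kappa^{-1}\rho$, the weights satisfy
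\begin{gather*}
\alpha+\Lambda\rho^{-3/4}\les\kappa^{-1},\qquad\alpha\Lambda^{1/2}\les\kappa^{-3/2},\qquad\nu^{1/2}\alpha\Lambda^{3/2}\les\nu^{1/2}(t/\rho)^{5/2}\le\kappa^{-1},\\
\int_0^\infty\alpha^2\Lambda^{-1}dt=2\int_0^\infty t\rho^{-7/3}dt\les\kappa^{-2}.
\end{gather*}
Insert these in \eqref{eq:Rb} and \eqref{eq:Rs}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:re}}
By \eqref{eq:R}, the function $g'=g-R$ has the same data as $g$ and solves
\[
\cL g'+v\cdot\na_xg'=G-u[\tau]\cdot\na_xf_L-(\na_p\cdot F)f_L-\widetilde R-v\cdot\na_xR+\nu\Delta_pR-B\sigma[R].
\]
By Proposition \ref{prop:app}, the two terms containing $f_L$ are bounded in $L^1H^r$ by
\[
C\eps\|\rho^{-3/2}\|_{L^2}\|\tau\|_{L^2H^r}\les\eps\kappa^{-1/2}\|\tau\|_{L^2H^r}.
\]
Also $\|v\cdot\na_xR\|_{L^1H^r}\les\kappa\|R\|_{L^2H^{r+1}}$ and $\|\nu\Delta_pR-B\sigma[R]\|_{Y^r}\le\|R\|_{X^r}$. By Lemma \ref{lem:R}, the right side of the equation has $Y^r$ norm at most $\|G\|_{Y^r}+C\eps\kappa^{-1}\|\tau\|_{L^2H^r}$. Apply Proposition \ref{prop:lin}(ii) to $g'$, and add the bound for $\|R\|_{X^r}$.\qed

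\section{Optimality of the thresholds}\label{sec:opt}

We prove Theorem \ref{thm:sharp} by linearizing at exact solutions that create no flow.

\subsection{Exact solutions}
We need one remark on profiles. Let $e$ be a unit vector and $\lambda(t)$ a real function. Suppose that $\e^{-\ii\lambda(t)e\cdot p}a(t,p)$ solves $\pa_th+\ii\lambda'(t)(e\cdot p)h=\nu\Delta h$. Then
\[
\pa_ta=\nu\Delta_\lambda a,\qquad\Delta_\lambda=\e^{\ii\lambda e\cdot p}\Delta\,\e^{-\ii\lambda e\cdot p}\le0 .
\]
The difference $\Delta_\lambda-\Delta$ is a first order operator with smooth coefficients of size $O(\la\lambda\ra^2)$. Commuting with rotation fields gives $\frac d{dt}\|a\|_{H^j}\les_j\nu\la\lambda\ra^2\|a\|_{H^j}$, for the $H^j$ norm defined by those fields. Inserting this bound in the equation, we get
\begin{equation}\label{eq:pr}
\|a(t)-a(0)\|_{H^j}\les_j\vartheta\|a(0)\|_{H^{j+2}}\qquad\text{whenever}\quad\nu\int_0^t\la\lambda\ra^2dt'\le\vartheta\le1 .
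\end{equation}

Let $\vartheta$ be a small constant, independent of $A$, $L$ and $\nu$. We treat the two cases together, with the following choices:
\[
\begin{array}{llllll}
\text{(a)}&l=e_3,&\lambda_*=\vartheta\nu^{-1/3},&\lambda(t)=t,&\eps=L\nu^{1/3},&0\le t\le\lambda_*+1;\\[2pt]
\text{(b)}&l=0,&\lambda_*=\vartheta\nu^{-1/2},&\lambda(t)=\lambda_*,&\eps=L\nu^{1/2},&0\le t\le1 .
\end{array}
\]
Let $f$ solve $\pa_tf+p\cdot\na_xf=\nu\Delta_pf$, with $\fin=\eps\cos x_3$ in case (a) and $\fin=\eps\cos(\lambda_*p_3)$ in case (b). The norm of $\fin$ in the relevant space is $O(\eps)$. By \eqref{eq:pr},
\[
f=\eps\re\big(\e^{\ii l\cdot x-\ii\lambda p_3}a(t,p)\big),\qquad\|a-1\|_{C^3}\les\vartheta .
\]
The function $f$ depends only on $(t,x_3,p_3)$, so $\sigma[f]=0$. Thus $f$ solves \eqref{eq:f}.

The linearization of \eqref{eq:f} at $f$ is $\cL w+\cN(\sigma[w],f)=0$. We allow complex $w$. With $\phi=p_1p_2$, take
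\[
w(0)=\e^{\ii x_1+\ii\lambda_*p_1}\phi\quad\text{in case (a)},\qquad w(0)=\e^{\ii x_1}\phi\quad\text{in case (b)} .
\]
Only the modes $k\in e_1+\Z l$ occur. By reflection symmetry, $w$ stays odd in $p_2$. Therefore $\sigma[w]_k=z_k(t)e_2$ with scalar $z_k$, and $u[\sigma[w]]\cdot\na_xf=0$. Write $F[\sigma[w]]_k=z_kV_k(p)$. The equation becomes
\begin{equation}\label{eq:wk}
\begin{aligned}
&(\pa_t+\ii k\cdot p-\nu\Delta)w_k+\beta(\hat k\cdot p)p_2z_k\\
&\qquad=-\frac\eps2\na\cdot\big(z_{k-l}V_{k-l}\e^{-\ii\lambda p_3}a+z_{k+l}V_{k+l}\e^{\ii\lambda p_3}\bar a\big).
\end{aligned}
\end{equation}
We abbreviate $z=z_{e_1}=\int\phi\,w_{e_1}dp$. The velocity gradient of the mode $e_1$ involves only the first two coordinates. So the definition of $F$ gives
\begin{equation}\label{eq:V}
V_{e_1}\cdot\na p_3=\gamma\iota\,\psi,\qquad\psi:=p_1p_2p_3 .
\end{equation}

\subsection{Amplification}

\begin{lemma}\label{lem:amp}
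Fix $A,L\ge1$, and let $\nu$ be sufficiently small in terms of them. If $\|w(t)\|_0\le A$ on the whole time interval above, then $L\le CA^2$, with $C$ independent of $A$, $L$ and $\nu$.
\end{lemma}

\begin{proof}
\textit{Step 1. The field reaches size one.}
We claim that $|z(t_0)|\ge c$ at a time $t_0$ with $\lambda(t_0)\ge\lambda_*/2$, where $c$ is independent of $A$ and $L$. In case (b), take $t_0=0$.

In case (a), write $S_{e_1}(t)\phi=\e^{-\ii tp_1}b(t,p)$. By \eqref{eq:pr}, $\|b-\phi\|_{C^3}\les\vartheta$. Since $b$ is odd in $p_2$, the quotient $b/p_2$ is bounded in $C^2$. Duhamel's formula for \eqref{eq:wk}, evaluated at $t=\lambda_*$, gives
\[
z(t)+\beta(K_\nu*z)(t)=\int\phi\,b(t)\,dp+\frac\eps2\sum_\pm\int_0^tz_{e_1\mp l}(t')J_\pm(t')\,dt' .
\]
Here, with $a_+=a$, $a_-=\bar a$ and $\xi=(t-t')e_1\pm t'e_3$,
\[
J_\pm(t')=\int\e^{-\ii\xi\cdot p}a_\pm(t')\,V_{e_1\mp l}\cdot\big(\na b(t-t')-\ii(t-t')\,b(t-t')\na p_1\big)\,dp .
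\]
We have $|\xi|\ge t/\sqrt2$ and $p_2=e_2\cdot P_{\xi^\perp}p$. Apply \eqref{eq:osc1} to the first term of $J_\pm$, and \eqref{eq:osc2} to the second. Both are $O(1/t)$. Also $|\int\phi\,b(t)\,dp|\ge\frac12\|\phi\|^2$ for small $\vartheta$. Since $|z_k|\les A$ and $\|K_\nu\|_{L^1}\les1$,
\[
1\les\sup_{[\lambda_*/2,\lambda_*]}|z|+A\Big(\eps+\int_{\lambda_*/2}^\infty|K_\nu|\,dt\Big).
\]
By Lemma \ref{lem:K}, the last term tends to zero with $\nu$. This proves the claim, with $t_0\le\lambda_*$.

\textit{Step 2. The response of the background.}
Testing \eqref{eq:wk} against $\phi$ gives $|z'|\les A$. Hence $|z(t)-z(t_0)|\le\frac14|z(t_0)|$ on $I=[t_0,t_0+c_1/A]$, for a small constant $c_1$. Consider
\[
y(t)=\int w_{e_1+l}\,\e^{\ii\lambda p_3}\psi\,dp,\qquad|y|\les A .
\]
Differentiate, using \eqref{eq:wk} with $k=e_1+l$, and integrate by parts in $p$. The transport, diffusion and $\beta$ terms are $O(A)$, because $|\lambda'|\le1$ and $\nu\lambda^2\le1$. The term containing $\bar a$ has the phase $\e^{2\ii\lambda p_3}$, so it is $O(\eps A)$ by \eqref{eq:osc1}. In the term containing $a$ the phases cancel. By \eqref{eq:V},
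\[
y'=\frac\ii2\gamma\iota\,\eps\lambda(t)\,z(t)\big(\|\psi\|^2+O(\vartheta)\big)+O(A).
\]
Integrating over $I$, with $\vartheta$ small, gives $\eps\lambda_*/A\les A$. Since $\eps\lambda_*=\vartheta L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The norm $\|w(0)\|_0$ is a fixed positive number. So, by Lemma \ref{lem:amp}, if $L$ is a large multiple of $A^2$ and $\nu$ is small, then $\|w(t)\|_0>A\|w(0)\|_0$ at some time $t$ in the stated range. The same inequality holds for one of $\re w$ and $\im w$. Call it $w_*$. It is a real solution of the linearized equation, with mean zero in $x$.

Let $\tilde f$ solve \eqref{eq:f} with data $\fin+\eta w_*(0)$. For fixed $\nu$ and $\eta\to0$, this solution exists on $[0,t]$, and $\tilde f(t)=f(t)+\eta w_*(t)+o(\eta)$ in $L^2$. Take $\eta$ small, and enlarge $L$ by a fixed factor to accommodate the norm of $\fin$. This proves (a) and the first assertion of (b). In case (b) we have $f_{\ne}=0$, which gives the second assertion.
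\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} D. Albritton and L. Ohm, \emph{On the stabilizing effect of swimming in an active suspension}, SIAM J. Math. Anal. 55 (2023); arXiv:2205.04922.

\bibitem{Bed} J. Bedrossian, \emph{Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov--Fokker--Planck equation}, Ann. PDE 3 (2017); arXiv:1704.00425.

\bibitem{CLN} S. Chaturvedi, J. Luk and T. T. Nguyen, \emph{The Vlasov--Poisson--Landau system in the weakly collisional regime}, J. Amer. Math. Soc. 36 (2023).

\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei and Z. Zhang, \emph{Asymptotic stability of the Kolmogorov flow at high Reynolds numbers}, arXiv:2510.13181.

\bibitem{CDG1} M. Coti Zelati, H. Dietert and D. G\'erard-Varet, \emph{Orientation mixing in active suspensions}, Ann. PDE 9 (2023), article 20; arXiv:2207.08431.

\bibitem{CDG2} M. Coti Zelati, H. Dietert and D. G\'erard-Varet, \emph{Nonlinear stability for active suspensions}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43 (2026), 1145--1199.

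\bibitem{HS} C. Hohenegger and M. J. Shelley, \emph{Stability of active suspensions}, Phys. Rev. E 81 (2010), 046311.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, \emph{Commutator method for averaging lemmas}, Anal. PDE 15 (2022).

\bibitem{LMZ} H. Li, N. Masmoudi and W. Zhao, \emph{A dynamical approach to the study of instability near Couette flow}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{MZ} N. Masmoudi and W. Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022); arXiv:1908.11042.

\bibitem{PS} B. Perthame and P. E. Souganidis, \emph{A limiting case for velocity averaging}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem{SS} D. Saintillan and M. J. Shelley, \emph{Instabilities, pattern formation, and mixing in active suspensions}, Phys. Fluids 20 (2008), 123304.

\bibitem{ZZ} W. Zhao and R. Zi, \emph{Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov--Poisson--Landau equation}, arXiv:2611.20080.

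\end{thebibliography}

\end{document}
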